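# Saturated two-photon spectra and single-photon trains from ultracold lattice atoms in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the light transmitted by a two-mode cavity coupled by a two-photon transition to bosons in a deep optical lattice. We keep the shot noise of the pump, its depletion, and all orders in the probe. For weak coupling and a strong pump, we prove that the photocount statistics converge to those of an explicit classical process. The Mott line and each tooth of the superfluid comb are then saturated Gaussians instead of Lorentzians. When one probe photon depletes the pump by much more than its shot noise, we obtain the saturation time in closed form. In this regime a Mott insulator turns two continuous lasers into a regular train of single photons. The coupling $\lambda$ may be arbitrarily small compared with the cavity linewidth $\kappa$. A pump of order $(\kappa/\lambda)^2$ photons suffices, and this order is necessary at bounded probe amplitude and duration.

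## I. Introduction

A cavity can count ultracold atoms without releasing them from their trap. For a one-photon dispersive coupling, the transmission spectrum maps out the atom-number distribution and so separates a Mott insulator (MI) from a superfluid (SF) [1,2]. Kumar, Bhattacherjee and ManMohan [3] extended this method to a two-photon transition driven by a pump mode and a probe mode. Treating the pump as a constant classical field, they found one Lorentzian for the MI and a comb with enlarged spacing for the SF.

At fixed atom number their interaction is a cross-Kerr coupling, on which much is known. The linear response of a transition broadened by frequency noise or photon shot noise is given in Refs. [4,5]. A strong pump turns a weak cross-Kerr coupling into a strong optomechanical one [6], which gives photon blockade for a weak probe and resolved sidebands [6,7]. Optomechanical counting statistics at stronger driving were studied in Ref. [8]. Weak Kerr nonlinearities also give antibunching at small occupation [9]. With about $(\kappa/\lambda)^2$ photons, a matched parametric drive and timed displacements, they give single-photon states [10]. Regular photon trains from continuous light have been predicted for strongly interacting Rydberg media [11].

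Here we go beyond both the classical pump and linear response. We derive the counting statistics in the strong-pump limit, the saturated line shape, Eqs. (18) and (22), and a single-photon train that needs only two constant linear drives. The picture of transitions localized at a noisy level crossing, and the addition of an inverse rate to a relaxation time, come from the theory of electron transfer [12]. We establish them for this model by the perturbed test function method [13].

## II. The effective two-photon dynamics

Consider $N$ atoms on $M$ sites, of which $K$ are illuminated by travelling-wave modes $a_1$ (pump) and $a_2$ (probe). With tunnelling frozen, the effective interaction of Ref. [3] is $\hbar\chi\hat N_K\,a_1^\dagger a_1a_2^\dagger a_2$. Here $\chi=2g_0^2/\Delta>0$, $g_0$ is the two-photon coupling and $\Delta$ the atomic detuning. We take this as our model. Since $\hat N_K$ is conserved, photocount probabilities are averages over its eigenvalues $q$. We fix $q\ge1$ and put $\lambda=\chi q$.

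Set $\hbar=1$ and measure rates in units of the pump amplitude decay rate $\kappa$. The probe decay rate is $\gamma>0$. The pump drive alone would hold $a_1$ in a coherent state of $\bar n$ photons. With

$$b=a_1-\sqrt{\bar n},\quad m=a_2^\dagger a_2,\quad V=a_2+a_2^\dagger,\quad \Omega=\lambda a_1^\dagger a_1-\Delta_p,$$

the master equation is

$$\dot\rho=-i[\Delta_1b^\dagger b+\Omega m+\eta V,\rho]+\mathcal D[b]\rho+\gamma\mathcal D[a_2]\rho, \tag{1}$$

where $\mathcal D[c]\rho=2c\rho c^\dagger-\{c^\dagger c,\rho\}$. The detunings are $\Delta_1\ge0$ for the pump and $\Delta_p$ for the probe, and $\eta$ is the probe amplitude. Reference [3] has $\Delta_1=0$ and $\gamma=1$. We start from the vacuum of $b$ and $a_2$ and count every photon leaving $a_2$.

Pump shot noise spreads the probe resonance by $g=\lambda\sqrt{\bar n}$. If $a_1^\dagger a_1$ is replaced by $\bar n$, both fields stay coherent. The counts are then Poissonian, with the Lorentzian stationary rate of Ref. [3]. On this approximate state, including its output fields, the omitted term has norm $g\langle m^2\rangle^{1/2}$, and $\langle m\rangle\le\eta^2/\gamma^2$. By Duhamel's formula the two count records up to time $T$ differ in total variation by at most

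$$gT\,\frac{\eta}{\gamma}\sqrt{1+\eta^2/\gamma^2}. \tag{2}$$

This justifies the classical pump for small $g$. We treat the opposite limit $g\to\infty$, in which

$$x=\frac{\Delta_p-\lambda\bar n}{g},\qquad w=\frac{2\pi\eta^2}{g},\qquad \mu=\lambda g,\qquad \nu=2\Delta_1g \tag{3}$$

have arbitrary finite limits.

**The limiting process.** Let $u(\theta)=\nu\theta+\mu\theta^2$ and

$$dz=-[z+u(\theta)]\,dt+\sqrt2\,d\mathsf B_t,\qquad \dot\theta=m-\theta,\qquad dL=\delta(z-x)\,dt, \tag{4}$$

where $\mathsf B_t$ is a Brownian motion. The variable $z$ is the pump intensity deviation in shot-noise units, $\theta$ is the scaled pump phase, and $L$ is the local time at resonance. The integer $m$ jumps as follows:

$$\begin{aligned}
m&\to m+1 &&\text{with intensity } w(m+1)\,dL,\\
m&\to m-1 &&\text{with intensity } wm\,dL,\\
m&\to m-1\ \text{and a count} &&\text{with intensity } 2\gamma m\,dt.
\end{aligned} \tag{5}$$

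Initially $z$ is standard normal and $\theta=m=0$. The first two jumps, which we call drive jumps, act on functions through

$$\mathcal JG(m)=(m+1)[G(m+1)-G(m)]+m[G(m-1)-G(m)].$$

This section proves the following statement. *In the limit (3), the joint distribution of the counts of Eq. (1) in any fixed finite set of bounded time windows converges in total variation to that of Eqs. (4) and (5).*

We first bound the moments of the process. Let $f=\min(e^{z-x},1)$. Since $u\ge0$, the Itô–Tanaka formula gives $df\le C\,dt-dL$ up to a martingale. Hence

$$E(L_t-L_s)\le1+C(t-s).$$

Also $dEm=w\,dEL-2\gamma Em\,dt$. Applied up to the first passage of $m$ through a high level, these relations exclude explosion.

For $Y=m+\gamma\theta$ and $k\ge1$ we have $\mathcal JY^k\le C(1+Y^{k-1})$. Applying the same formula to $Y^k$ and $Y^kf$ gives

$$\begin{aligned}
dEY^k&\le(-cEY^k+CEm)\,dt+CwE[(1+Y^{k-1})\,dL],\\
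E\!\int_s^t\!Y^kdL&\le EY_s^k+CE\!\int_s^t\!(Y^k+m)\,dr+CwE\!\int_s^t\!(1+Y^{k-1})\,dL.
\end{aligned} \tag{6}$$

The positive constants $c,C$ do not depend on $\mu,\nu$. By induction, $EY_t^k$ and $E\int_t^{t+1}Y^kdL$ are bounded in $t$.

**Phase-space form.** Write $b=X/2-ig\theta$, so that $[X,\theta]=-i/g$. Represent observables by matrices $A_{jl}$ in the probe Fock basis whose entries are Weyl symbols of the pump. They also carry a classical label $\mathbf r$, the counts so far in each window. We use the coordinates $\theta$ and $y=z-x$, with $z=X+\mu\theta^2$.

Since $\Omega$ is quadratic, left multiplication by it acts on symbols exactly as

$$gy-\tfrac i2\partial_\theta+\lambda R,\qquad R=\tfrac14\big[(X-i\tilde\partial/2g)^2-\partial_y^2-2\big],$$

where $\tilde\partial=\partial_\theta+2\mu\theta\partial_y$. Right multiplication is the complex conjugate.

Let $\langle A\rangle$ be the expectation integrated over $t\ge0$, and $\langle A\rangle_0$ the initial expectation. For smooth, compactly supported $A$ with finitely many entries, Eq. (1) gives

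$$\begin{gathered}
\langle\mathcal MA\rangle+\langle A\rangle_0=0,\\
\mathcal MA=\partial_y^2A+igy[m,A]+i\eta[V,A]+\mathcal BA+\mathcal RA,
\end{gathered} \tag{7}$$

with

$$\mathcal BA=\partial_tA-(z+u)\partial_yA+\tfrac12\{m-\theta,\partial_\theta A\}+\gamma\big(2a_2^\dagger A^+a_2-\{m,A\}\big),$$

$$(\mathcal RA)_{jl}=\Big[i\lambda(jR-l\bar R)+\frac{\tilde\partial^2+\nu X\tilde\partial}{4g^2}\Big]A_{jl}.$$

Here $A^+$ is evaluated with one more count in the current window. The operator $\mathcal R$ is of second order, with coefficients $O(1/g)$ on compact sets.

The first two terms of $\mathcal M$ balance at $|y|\sim\epsilon=g^{-1/3}$. Put $\zeta=y/\epsilon$. We write $A\in S^p$ if $A$ has fixed compact support and

$$|\partial_\zeta^i\partial_\theta^jA|\le C_{ij}(1+|\zeta|)^{p-i}$$

uniformly in $\epsilon$ and $t$. Note that $\epsilon S^p\subset S^{p-1}$ and $\eta=O(\epsilon^{-3/2})$.

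Smoothing the Wigner function with variance $1/2g$ in $X$ and $\theta$ gives a positive matrix $Q$, a Husimi function. Its diagonal defines a measure $dQ$ on $(t,y,\theta,m,\mathbf r)$ of mass one per unit time, and $2|Q_{jl}|\le Q_{jj}+Q_{ll}$.

The Calderón–Vaillancourt theorem bounds the operator norm of a symbol by $C\sum_{|\alpha|\le\alpha_0}g^{-|\alpha|/2}\sup|\partial^\alpha A|$, with fixed $C$ and $\alpha_0$ [14]. Smoothing therefore changes an $S^0$ symbol by $O(g^{-1}\epsilon^{-2})$ in norm, so

$$\langle A\rangle=\int\operatorname{tr}(AQ)+O(\epsilon),\qquad A\in S^0. \tag{8}$$

**Time spent near resonance.** Define

$$F_1(\zeta)=\int_0^\infty\! e^{is\zeta-s^3/3}ds,\qquad F_2(\zeta)=\frac12\int_0^\infty\! e^{is\zeta-s^3/6}\!\int_0^s\! e^{-r^3/6}dr\,ds.$$

Integration by parts gives

$$F_1''+i\zeta F_1=-1,\qquad F_2''+2i\zeta F_2=-F_1. \tag{9}$$

It also shows that $F_1$, $F_2$ and $\operatorname{Re}F_1$ obey the bounds of $S^{-1}$, $S^{-2}$ and $S^{-4}$, respectively. The even function $d_\epsilon(y)=\operatorname{Re}F_1(\zeta)/\pi\epsilon$ has integral one.

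We need two kinds of smoothed $|y|/2$. The first is $h_\epsilon$, defined by $h_\epsilon''=d_\epsilon$ and $h_\epsilon(0)=h_\epsilon'(0)=0$. The second is $k_a=\tfrac12(\sqrt{a^2+y^2}-a)$, whose second derivative we call $\delta_a$.

Let $k$ be one of $k_\epsilon$, $k_a$ or $h_\epsilon-k_a$, with $a$ fixed. Let $B$ be a fixed diagonal test symbol, and let $Z$ be the off-diagonal matrix with $[m,Z]=[V,B]$. Insert

$$A=kB-\frac{\eta}{g}\frac kyZ \tag{10}$$

in Eq. (7). The terms of order $\eta$ cancel, and the remaining drive term is $-i(w/2\pi)(k/y)[V,Z]$. Up to terms in $\epsilon^{1/2}S^0$, the only other contribution of $Z$ is $-(\eta/g)(k/y)''Z$. For $k_\epsilon$ and $h_\epsilon$ this lies in $\epsilon^{-1/2}S^{-3}$, and for $k_a$ in $\epsilon^{3/2}S^0$. Therefore

$$|\langle k''B\rangle|\le C\sup_{\mathcal K}|k|+C\!\int_{\mathcal K}\!\big(|k'|+|k/y|\big)dQ+C'\big[\epsilon^{-1/2}I(\mathcal K)+\epsilon^{1/2}\big], \tag{11}$$

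where $I(\mathcal K)=\int_{\mathcal K}(1+|\zeta|)^{-3}dQ$. The compact set $\mathcal K$ and the constant $C$ are independent of $a$ and $\epsilon$. The constant $C'$ may depend on $a$.

Take $k=k_\epsilon$, and $B\ge0$ equal to one on a compact set $\mathcal K_0$. Equations (8) and (11) give $I(\mathcal K_0)\le C\epsilon+C\epsilon^{1/2}I(\mathcal K)$. Since $I$ is bounded on each compact set, two iterations yield the first estimate below. The choice $k=k_a$ then yields the second:

$$I(\mathcal K_0)\le C\epsilon,\qquad \limsup_{g\to\infty}\int_{\mathcal K_0}(1+|y|/a)^{-3}dQ\le Ca. \tag{12}$$

Finally, $k=h_\epsilon-k_a$ satisfies $|k|\le Ca$ and $|k'|+|k/y|\le C(1+|y|/a)^{-1}$ for $\epsilon\le a\le1$. Equations (11) and (12) and Hölder's inequality give

$$\limsup_{g\to\infty}|\langle(d_\epsilon-\delta_a)B\rangle|\le Ca^{1/3}. \tag{13}$$

**Elimination of the probe coherences.** For a fixed real diagonal test symbol $G$, put

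$$e_j=\sqrt{j+1}\,(G_{j+1}-G_j),\qquad \tilde e_j=\sqrt{j+2}\,e_j-\sqrt{j+1}\,e_{j+1}.$$

Define Hermitian matrices $A_1,A_2$ by

$$(A_1)_{j+1,j}=-i\eta\epsilon^2F_1e_j,\qquad (A_2)_{j+2,j}=\eta^2\epsilon^4F_2\tilde e_j,$$

and insert $A=G+A_1+A_2$ in Eq. (7). By Eq. (9), $A_1$ cancels $i\eta[V,G]$, and $A_2$ cancels the off-diagonal part of $i\eta[V,A_1]$. The diagonal part is

$$2\eta^2\epsilon^2\operatorname{Re}F_1\,\big(\sqrt{j+1}\,e_j-\sqrt j\,e_{j-1}\big)=w\,d_\epsilon\,\mathcal JG(j).$$

Because $A_1\in\epsilon^{1/2}S^{-1}$ and $A_2\in\epsilon S^{-2}$, all remainders lie in $\epsilon^{-1/2}S^{-2}$. By Eqs. (8) and (12) and Hölder's inequality, their expectation is $O(\epsilon^{-1/2}\epsilon^{2/3})$, which tends to zero.

Let $\Pi$ be any subsequential limit of $dQ$ on compact sets. By Eq. (13), along the same subsequence,

$$\sigma(B):=\lim_{a\to0}\Pi(\delta_aB)=\lim_{g\to\infty}\langle d_\epsilon B\rangle$$

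exists. It is a positive, locally finite measure on $y=0$. We have shown that

$$EG|_{t=0}+\Pi(\partial_y^2G+\mathcal BG)+w\,\sigma(\mathcal JG)=0, \tag{14}$$

which is the forward equation of the process (4), (5).

**Identification of the limit.** Fix a sector $(m,\mathbf r)$. Its loss terms in Eq. (14) are $2\gamma m\Pi$ and $\beta\sigma$, with $\beta=w(2m+1)$. The initial state and the jumps from other sectors form a positive source $\Gamma$.

For the diffusion (4) with $m$ frozen, define

$$UB=E\!\int_t^\infty\! e^{-2\gamma m(s-t)}B\,ds,\qquad \ell B=E\!\int_t^\infty\! e^{-2\gamma m(s-t)}B\,dL_s.$$

In this diffusion $\theta$ is deterministic and $z$ is Gaussian. Hence $UB$ is smooth, compactly supported in $(t,\theta)$ and rapidly decreasing in $y$. It can be used in Eq. (14), giving $\Pi=(\Gamma-\beta\sigma)U$. Testing with $\delta_aB$ and using dominated convergence gives $\sigma=(\Gamma-\beta\sigma)\ell$.

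This is a Volterra equation whose kernel is at most $C(s-t)^{-1/2}$ on bounded intervals. Its unique solution is $\sigma=\sum_{i\ge0}(-\beta)^i\Gamma\ell^{i+1}$. By the Markov property, the same series results from expanding a survival factor $e^{-\beta(L_s-L_t)}$. Thus $\Pi$ and $\sigma$ are the occupation and local-time measures of the diffusion started from $\Gamma$ and killed at its first jump. In particular, they increase with $\Gamma$.

Iterating from the initial state, $\Pi$ dominates the occupation measure of the process up to any given number of jumps. The process does not explode, and $\Pi$ has mass at most one per unit time, so the two measures coincide. Evaluating them after the last window gives convergence of the distribution of $\mathbf r$. This completes the proof.

## III. The transmission spectra

We define the spectrum $J(x)$ as the long-time mean count rate of the limiting process, with $w>0$. For $B=B(\theta,m)$ write

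$$\bar\sigma(B)=\lim_{T\to\infty}\frac1TE\!\int_0^T\!B\,dL,\qquad \hat\sigma(B)=\frac{\bar\sigma(B)}{\bar\sigma(1)}.$$

The limits may be taken along any sequence on which they exist, and the results hold for every such sequence. The equation for $Em$ gives $J=w\bar\sigma(1)$. Averaging Eq. (6) gives $\hat\sigma(Y^k)\le C_k$, uniformly in $\mu$ and $\nu$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $E^0$ refer to the process without drive jumps, started at $z=x$. In that process $m_t$ only decays, and $z_t$ is an independent Ornstein–Uhlenbeck process minus the depletion

$$\psi_t=\int_0^te^{-(t-s)}u(\theta_s)\,ds.$$

Given the decay times, the density of $z_t$ at resonance is $p_t(\psi_t)$, where

$$p_t(\psi)=\frac{1}{\sqrt{2\pi}\,s_t}\exp\Big[-\frac{(\psi+x(1-e^{-t}))^2}{2s_t^2}\Big],\qquad s_t^2=1-e^{-2t}.$$

At fixed $x$,

$$p_t\le Cs_t^{-1}e^{-\psi^2/4s_t^2},\qquad |\partial_\psi p_t|\le Cs_t^{-2},\qquad |p_t-\varphi(x+\psi)|\le Ce^{-t}\ \ (t\ge1). \tag{15}$$

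Put $\Lambda=\mu+\nu$. Since $\theta_t\le\max(\theta,m)$ and $E^0m_t=me^{-2\gamma t}$,

$$E^0[u(\theta_t)+\psi_t]\le C\Lambda(1+Y)^2e^{-ct}. \tag{16}$$

Each drive jump occurs at $z=x$ and changes the expected future value of $\int B\,dL$. Summing these changes (Dynkin's formula) gives

$$\begin{gathered}
\bar\sigma(B)=\varphi(x)B(0,0)+w\,\bar\sigma(\mathcal JH_B),\\
H_B(\theta,m)=\int_0^\infty\!\big\{E^0[B(\theta_t,m_t)p_t(\psi_t)]-\varphi(x)B(0,0)\big\}dt.
\end{gathered} \tag{17}$$

We use only $B=1$, $B=m$, and the indicator of $u>u_0>0$. For these, Eqs. (15) and (16) show that the integrand decays exponentially, with a prefactor polynomial in $Y$. Together with Eq. (6), this justifies the limit $T\to\infty$.

The choice $B=1$ shows that $\bar\sigma(1)>0$ and gives the saturation law

$$\boxed{\,J=\frac{W}{1+W\tau},\qquad W=w\varphi(x)=\frac{\sqrt{2\pi}\,\eta^2}{g}e^{-x^2/2}\,} \tag{18}$$

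with $\tau=-\hat\sigma(\mathcal JH_1)/\varphi(x)$. For $\Lambda=0$ the function $H_1$ is constant, so the line is exactly Gaussian for every $w$.

**The saturation time.** We now let $\Lambda\to\infty$ at fixed $x,w,\gamma$, with any ratio $\mu/\nu$. We first show that the system almost always meets the resonance with an empty probe and a recovered pump.

Under $E^0$, as long as $m_t\ge1$ we have $\theta_t\ge1-e^{-t}$, and hence $\psi_t\ge c\Lambda\min(t,1)^3$. By Eq. (15), for $B=m$,

$$H_B\le Cm\int_0^1t^{-1/2}e^{-c\Lambda^2t^5}dt+Cme^{-c\Lambda^2}\le Cm\Lambda^{-1/5}.$$

Equation (17) then gives

$$\hat\sigma(m)\le C\Lambda^{-1/5}. \tag{19}$$

Next let $B$ be the indicator of $u>u_0=(\ln\Lambda)^{-1/4}$. By Eqs. (15) and (16), both $H_B$ and $|H_1|$ are at most $C(1+Y)\ln\Lambda$, and so is the expected time during which $u>u_0$. To improve this for $H_B(\theta,1)$, let $S$ be the lifetime of the photon, which is exponential with rate $2\gamma$. There are three contributions.

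1. Times $t<S$ contribute $O(\Lambda^{-1/5})$, as above.
2. The event $S<\Lambda^{-1/10}$ has probability $O(\Lambda^{-1/10})$, and the bound $C(1+Y)\ln\Lambda$ holds conditionally on it.
3. In the remaining case, $\psi_t\ge c\Lambda^{1/5}$ for $0\le t-S\le\frac12\ln\Lambda$. Also $\psi_t\ge(t-S)u(\theta_t)$, because $e^tu(\theta_t)$ does not increase after $S$. Thus $u(\theta_t)>u_0$ forces $p_t\le C\exp[-c(\ln\Lambda)^{3/2}]$.

It follows that $H_B(\theta,1)\le C(1+Y)\Lambda^{-1/10}\ln\Lambda$. At $m=0$ we have $\mathcal JH_B\le H_B(\theta,1)$. For $m\ge1$ we use Eq. (19), the moment bounds and the Cauchy–Schwarz inequality. Equation (17) gives

$$\hat\sigma(m\ge1\ \text{or}\ u>u_0)\le C\Lambda^{-1/10}\ln\Lambda. \tag{20}$$

By Cauchy–Schwarz again, this set contributes $o(1)$ to $\tau$.

On its complement $m=0$ and $\theta\le\Lambda^{-1/2}$. Starting there with no photon gives $\psi_t\le u_0te^{-t}$, so $H_1(\theta,0)=H_1(0,0)+O(u_0)$. It remains to evaluate

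$$H_1(0,0)-H_1(\theta,1)=E\int_0^\infty[p_t(0)-p_t(\psi_t)]\,dt,$$

where now $\theta_t=(\theta+e^{\min(t,S)}-1)e^{-t}$. Define

$$t_0=\ln(\mu+\nu\ln\Lambda),\qquad D=2\mu(e^S-1-S)+\nu(e^S-1)\ln\Lambda.$$

Direct integration shows that $\psi_t/(De^{-t})\to1$ at fixed $S$ and $r=t-t_0$, uniformly for $\theta\le\Lambda^{-1/2}$.

For $t\ge1$, the ratio $e^t\psi_t/(\mu+\nu t)$ lies between $c\min(S,1)^2$ and $e^{2S}$. Hence both $\psi_t$ and $De^{-t}$ lie between

$$\psi_-=\frac{c\min(S,1)^2e^{-r}}{1+|r|}\qquad\text{and}\qquad\psi_+=Ce^{2S-r}(1+|r|). \tag{21}$$

By Eq. (15), $|p_t(\psi_t)-p_t(De^{-t})|\le C\min(1,\psi_+,1/\psi_-)$. The integral of this bound over $r$ is at most $C(1+S+|\ln S|)$, which has finite mean. For $t<1$ both densities tend to zero and are at most $Ct^{-1/2}$. Dominated convergence lets us replace $\psi_t$ by $De^{-t}$.

Now $p_t(De^{-t})$ is the density at $x$ of an Ornstein–Uhlenbeck process started at $z=x-D$. The function $v(z)=\int_0^\infty[p_t(De^{-t})-\varphi(x)]dt$ grows at most logarithmically and solves $v''-zv'=\varphi(x)$ for $z<x$. Therefore $v'=\varphi(x)\Phi(z)/\varphi(z)$, and

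$$\tau=E\int_{x-D}^x\frac{\Phi(z)}{\varphi(z)}\,dz+o(1).$$

Using $\Phi(z)/\varphi(z)=\int_0^\infty e^{zs-s^2/2}ds$ to expand at large $D$, we obtain

$$\boxed{\begin{aligned}
\tau={}&\int_0^\infty\!2\gamma e^{-2\gamma S}\ln\!\big[2\mu(e^S-1-S)+\nu(e^S-1)\ln\Lambda\big]dS\\
&+\frac{\gamma_E+\ln2}{2}+\int_0^x\frac{\Phi(z)}{\varphi(z)}\,dz+o(1),
\end{aligned}} \tag{22}$$

where $\gamma_E$ is Euler's constant. To this accuracy $\tau$ does not depend on the probe power. At every fixed $x$ and $w$ we have $J\ln\Lambda\to1$, so the line acquires a flat top. The last integral lowers its blue side relative to its red side.

**Photon statistics.** Since $\mathcal J[m(m-1)]=4m$, the long-time moments of the limiting process give

$$g^{(2)}(0)=\frac{\overline{m(m-1)}}{\overline m^{\,2}}=\frac{4\gamma\,\hat\sigma(m)}{J}. \tag{23}$$

For $\Lambda=0$, Eq. (17) turns this into $4\gamma\int_0^\infty e^{-2\gamma t}p_t(0)\,dt/\varphi(x)$, which equals 4 at $x=0$, $\gamma=1$. For large $\Lambda$, Eq. (19) gives $g^{(2)}(0)=O(\Lambda^{-1/5}\ln\Lambda)$. The light passes from strong bunching to complete antibunching.

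The photons are also evenly spaced. Suppose one enters the empty probe at time zero, with $\theta\le\Lambda^{-1/2}$. The probability of another drive jump before $t_0-r_0$ is at most

$$3wE\int_0^{t_0-r_0}p_t(\psi_t)\,dt.$$

By Eqs. (15) and (21), this vanishes as $\Lambda\to\infty$ and then $r_0\to\infty$. So the photon is counted, after the time $S$, with probability tending to one.

At time $t_0-r_0$ the variable $z$ is bounded in probability, and $u\le\psi_t/(t-S)\to0$. Until the next jump $u$ decays exponentially. By Girsanov's theorem the law of $z$ approaches that of an Ornstein–Uhlenbeck process, whose local time diverges. The next photon therefore enters after a further time bounded in probability, again with $\theta\le\Lambda^{-1/2}$ with probability tending to one. The first photon enters in the same way, with $\theta=0$. By induction, the $j$th count occurs at

$$T_j=(j-1)\,t_0+O(1)\quad\text{in probability}, \tag{24}$$

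while $t_0\to\infty$.

We can transfer this to the quantum model at finite parameters. Fix $k$ and $\varepsilon>0$. Take $k$ consecutive windows of length $t_0$, centred at $0,t_0,\dots,(k-1)t_0$. Choose $\nu$ so large that, at $\mu=0$, each window holds exactly one count with joint probability above $1-\varepsilon/2$. By Section II, the quantum probability exceeds $1-\varepsilon$ whenever $g$ is at least some $g_1$ and $\lambda g$ is small enough. Fixing $g=g_1$ and restoring $\kappa$ gives the following result.

*For every sufficiently small $\lambda/\kappa$, two constant coherent drives with*

$$\bar n=g_1^2(\kappa/\lambda)^2 \tag{25}$$

*produce exactly one photon in each of $k$ consecutive windows, with probability above $1-\varepsilon$. The constant $g_1$, the probe amplitude, the pump detuning and the windows do not depend on $\lambda$.*

For Poisson counts, or any mixture of them, this probability is at most $e^{-k}$. Equation (2) therefore shows that $\bar n=o(\kappa^2/\lambda^2)$ cannot work at bounded probe amplitude and duration. For the resonant pump of Ref. [3], the same argument with large fixed $\mu$ gives the train at $\bar n=\mu^2(\kappa/\lambda)^4$.

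**Mott and superfluid states.** Let $P_q$ be the distribution of $\hat N_K$. Keep the atom number fixed and tune the probe to $\Delta_p=\chi q(\bar n+x\sqrt{\bar n})$.

In any other sector $q'\ge1$ the scaled detuning diverges. Use Eq. (10) with $k=1$ and $B$ compactly supported in $(z,\theta)$. Then $1/y$ and its derivatives tend to zero, and we obtain Eq. (14) with $w=0$. These sectors give no counts. Neither does $q'=0$, a linear cavity with occupation at most $4\eta^2/\Delta_p^2\to0$. For any atomic state the limiting spectrum near the $q$th line is therefore

$$J_{\rm tot}=P_q\,\frac{W_q(x)}{1+W_q(x)\,\tau_q(x)}, \tag{26}$$

with the parameters (3) evaluated at $\lambda=\chi q$.

For the MI, $P_q=1$ at $q=NK/M$. There is one line, and for large $\Lambda$ almost every run yields the photon train. For the SF,

$$P_q=\binom Nq\Big(\frac KM\Big)^q\Big(1-\frac KM\Big)^{N-q}.$$

A run then yields the train with probability $P_q$ and is otherwise dark. The comb keeps the spacing $\chi\bar n$ found in Ref. [3], but the width of a tooth is set by $\chi q\sqrt{\bar n}$. Its height saturates at $P_q\kappa/\ln\Lambda$, whereas the Lorentzian formula would give a height growing in proportion to $g$.

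With the one-photon dispersive coupling and frozen atoms, the fields obey linear equations and remain coherent for each atomic configuration [1]. The counts are a Poisson mixture for every atomic state, so no photon train can occur.

These results have definite limits. They concern the effective model of Ref. [3], which requires $\lambda\bar n\ll\Delta$ and omits tunnelling and spontaneous emission. They assume a shot-noise-limited pump and ideal detection. The limit (3) implies $\lambda\ll\kappa$, so it does not cover the strong couplings plotted in Ref. [3]. The convergence proved is that of count distributions at fixed observation time, which governs any finite set of runs. The long-time averages (18), (23) and (26) are taken afterwards. We have not shown that the two limits commute, and we give no numerical value for $g_1$.

## IV. Conclusion

We have determined the strong-pump, weak-coupling photocount statistics of lattice atoms coupled to two cavity modes by a two-photon transition, to all orders in the probe. Pump shot noise replaces each Lorentzian by a Gaussian. Depletion of the pump by single probe photons saturates this line, with the recovery time (22). The same recovery spaces the transmitted photons evenly, even when the coupling is arbitrarily smaller than the cavity linewidth. The two-photon scheme thus differs from the one-photon scheme in its photon statistics as well as in its spectrum.
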